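\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\qrob}{\mathbf{Q}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{{\bar\alpha}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\sloppy
\allowdisplaybreaks
\title[Connectivity of a random subgraph]
{On the largest probability that a random subgraph is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fix an integer $d \ge 3$ and $p \in (0,1)$. We determine, up to a factor $1+o(1)$, the largest probability that a graph with $n$ vertices and $dn/2$ edges stays connected when each edge is kept independently with probability $p$. For large $n$, every optimal graph is $d$-regular and has large girth. The same method shows that a graph with $m$ edges has at most $(27/8)^{m/2}$ spanning trees, where the constant is best possible.
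\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the theorem below. The \emph{reliability} $\Rel_p(G)$ of a graph $G$ is the probability that it stays connected when each edge is kept independently with probability $p$.

\begin{theorem}\label{main}
Let $d \ge 3$ be an integer and let $p \in (0,1)$. Let $y$ be the unique solution in $(0,1)$ of
\begin{equation}\label{root}
p\,(y + y^2 + \dots + y^{d-2}) = (1-p)(1-y^{d-1}),
\end{equation}
and let
\[\rho = \rho_d(p) = \frac{\bigl(1-(1-p)y^{d-1}\bigr)^{d/2}}{(1-y^d)^{d/2-1}}.\]
As $n \to \infty$ with $dn$ even, the maximum of $\Rel_p(G)$ over all graphs with $n$ vertices and $dn/2$ edges is $(1+o(1))\rho^n$. For large $n$ the graphs attaining the maximum are $d$-regular, and their girth tends to infinity.
\end{theorem}

Finding the most reliable graph with given numbers of vertices and edges is an old problem in network design; see the surveys [\ref{bccgm}] and [\ref{romero}]. Boesch [\ref{boesch}] conjectured that some graph is optimal for all $p$ at once, which is false in general [\ref{kelmans}, \ref{mcpp}]. The known solutions mostly concern graphs that are close to trees or to complete graphs, or values of $p$ that are close to $1$ in terms of $n$. For fixed $d$ and $p$, to our knowledge, even the exponential order of the maximum was open. The closest results are for $p = \tfrac12$, where the problem is to maximize the number of connected spanning subgraphs. Borb\'enyi, Csikv\'ari and Luo [\ref{bcl}] bound this number by $O(2.599^n)$ for graphs of average degree $3$, and by $3.814^n$ for $4$-regular graphs. By Theorem~\ref{main}, the true bases are about $2.355$ and $3.707$. Our main inequality, Theorem~\ref{average}, also holds for nonintegral $d$, but we do not claim that it is sharp there.

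The argument for the upper bound resembles in outline Nelson's proof [\ref{nelson}] that a random subgraph of a large graph of average degree $d$ is likely to contain a circuit once $p > \tfrac{1}{d-1}$. He compares one component of the random subgraph with percolation on the covering tree, so that circuits in the graph play the part of infinite paths in the tree. He then passes from the covering tree to the average degree by an inequality of Alon, Hoory and Linial [\ref{ahl}]. We take two analogous steps for all components at once. Lemma~\ref{cover} uses the covering tree to bound the probability that \emph{every} component contains a circuit, and Lemma~\ref{dual} takes the place of the inequality from [\ref{ahl}].

Limiting cases of these lemmas give two counting results.

\begin{theorem}\label{counting}
Let $G$ be a graph with $n$ vertices and $m$ edges.
\begin{enumerate}
\item\label{forests} If $d > 3$ is real and $m \le dn/2$, then $G$ has at most $\bigl((d-1)^{d-1}/(d^2-2d-1)^{d/2-1}\bigr)^n$ acyclic sets of edges.
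\item\label{trees} $G$ has at most $(27/8)^{m/2}$ spanning trees.
\end{enumerate}
\end{theorem}

For $d$-regular graphs, part (\ref{forests}) was conjectured by Bencs and Csikv\'ari [\ref{bc23}] and recently proved by Wu, Lu and Dong [\ref{wld}]; our contribution is to remove regularity. The base is best possible when $d$ is an integer [\ref{bc22}]. The base $\sqrt{27/8} \approx 1.8371$ in part (\ref{trees}) is approached by connected $4$-regular graphs of large girth, by a theorem of McKay [\ref{mckay}]. It is smaller than the base $1.8393$ that Stoimenow [\ref{stoimenow}] obtained for planar graphs, for which the value conjectured by Kenyon [\ref{kenyon}] is about $1.7916$.

\section{Preliminaries}

Graphs are finite and may have parallel edges. They have no loops, except when they arise from random pairings. We write $d_v$ for the degree of a vertex $v$. Following [\ref{nelson}], we call a random subset \emph{$p$-random} if it contains each element independently with probability $p$. We identify a set $X$ of edges of $G = (V,E)$ with the graph $(V,X)$, and write $k_0(X)$ for the number of its components that contain no circuit. We take $0^0 = 1$, so that $\ev(q^{k_0(X)}) = \prob(k_0(X) = 0)$ when $q = 0$.

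\subsection*{Two concave functions}

Let $q \in [0,1)$ and $c = 1-q$. For $a,b,p \in [0,1]$ with $p+q>0$, define
\begin{align*}
Z_p(a,b) &= (1-p)(1-ca)(1-cb) + p(1-cab),\\
\phi_p(b) &= 1 - \frac{p(1-b)}{(1-p)(1-cb)+p}.
\end{align*}
The function $\phi_p(b)$ takes values in $[1-p,1]$, and is nondecreasing in $b$ and nonincreasing in $p$. Collecting the terms that involve $a$ gives
\begin{equation}\label{factor}
Z_p(a,b) = \bigl(1-c(1-p)b\bigr)\bigl(1-ca\,\phi_p(b)\bigr).
\end{equation}

Now let $p \in (0,1)$. For $h,h' \ge 0$, put
\begin{gather*}
\ell(h) = \log(1-ce^{-h}), \qquad L(h,h') = \log Z_p(e^{-h},e^{-h'}),\\
g(h) = -\log \phi_p(e^{-h}),
\end{gather*}
where $\log 0 = -\infty$. For $s,s' > 0$, put
\[\ell^*(s) = \max_{h \ge 0}\bigl(\ell(h)-sh\bigr), \qquad L^*(s,s') = \max_{h,h' \ge 0}\bigl(L(h,h')-sh-s'h'\bigr).\]

\begin{lemma}\label{concave}
The functions $\ell$ and $L$ are strictly concave where they are finite, and each maximum above is attained at a unique point. The functions $\ell^*$ and $L^*$ are differentiable, with gradient equal to minus that point, and their values depend continuously on $q \in [0,1)$.
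\end{lemma}
\begin{proof}
We have $\ell'' < 0$. With $b = e^{-h}$ we also have
\[g'(h) = \frac{pb}{(1-p)(1-cb)+pb}\cdot\frac{1-c(1-p)}{1-c(1-p)b},\]
which lies in $(0,1]$ and is less than $1$ if $h > 0$. By (\ref{factor}), the difference $L(h,h') - \ell(h+g(h'))$ depends only on $h'$. Since $L$ is symmetric, its Hessian away from the origin has diagonal entries $\ell''(h+g(h'))$ and $\ell''(h'+g(h))$, and its determinant is their product times $1-g'(h)g'(h')$. The Hessian is therefore negative definite.

Now $\exp L^*(s,s')$ is the maximum of $a^sb^{s'}Z_p(a,b)$ over the compact set $[0,1]^2$. This maximum is positive and continuous in $q$, and the maximizer is unique by strict concavity. The formula for the gradient follows from the envelope theorem (Danskin's theorem). The same argument applies to $\ell^*$.
\end{proof}

\subsection*{Pairings}

Give each of $n$ vertices $d$ half-edges, where $dn = 2m$. Each of the $(2m-1)!!$ pairings of the half-edges defines a $d$-regular graph, in which loops and parallel pairs count as circuits of lengths $1$ and $2$. Bollob\'as [\ref{bollobas}] showed that, for fixed $d$ and $r$, a uniformly random pairing has girth greater than $r$ with probability tending to
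\[\pi_r = \exp\Bigl(-\sum_{k=1}^r \frac{(d-1)^k}{2k}\Bigr).\]
We need a directed version, which has the same proof.

\begin{lemma}\label{pairing}
Fix $d$ and $r$. At each vertex $v$, label $\xi_v$ half-edges `out' and the others `in', where $\sum_v \xi_v = m$ and $\tfrac1n\sum_v(\xi_v-\tfrac d2)^2 \to \sigma^2$ as $n \to \infty$. Let $\lambda = 1-4\sigma^2/d$. If the out half-edges are paired with the in half-edges by a uniformly random bijection, then the girth exceeds $r$ with probability tending to
\[\pi_r' = \pi_r\exp\Bigl(-\sum_{k=1}^r\frac{\lambda^k}{2k}\Bigr).\]
The limit is unchanged if a bounded number of half-edges, equally many with each label, are discarded beforehand.
\end{lemma}
\begin{proof}
The number of ways to choose an in half-edge and an out half-edge at a common vertex is $(A+o(1))m$, where $A = \tfrac2d(\tfrac{d^2}{4}-\sigma^2)$. The number of ordered pairs of distinct out half-edges at a common vertex is $(A'+o(1))m$, where $A' = \tfrac2d(\tfrac{d^2}{4}+\sigma^2-\tfrac d2)$, and likewise for in half-edges. Any $k$ prescribed disjoint out--in pairs occur with probability $(1+o(1))m^{-k}$. Summing over the directions of the edges, the expected number of circuits of length $k$ tends to
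\[\frac{1}{2k}\tr\begin{pmatrix}A & A'\\ A' & A\end{pmatrix}^{k} = \frac{(d-1)^k+\lambda^k}{2k}.\]
A fixed graph with more edges than vertices has $O(1/n)$ copies in expectation. Hence only vertex-disjoint circuits contribute to the limits of the joint factorial moments, and the circuit counts converge to independent Poisson variables with these means. Discarding boundedly many half-edges affects none of these estimates.
\end{proof}

\section{Covering Trees}

Let $G = (V,E)$ be a graph. Each edge gives two opposite \emph{arcs} $\alpha$ and $\ba$. An arc $\beta$ \emph{follows} $\alpha$ if $\beta$ leaves the head of $\alpha$ and $\beta \ne \ba$. The \emph{covering tree} at $\alpha$ is the tree of walks that start with $\alpha$ and in which each arc follows the previous one, rooted at the walk of length zero.

In this section it helps to give each edge its own probability. Let $\bp \in [0,1]^E$, and let $\by$ assign a number $y_\alpha \in [0,1]$ to each arc. Writing $e(\alpha)$ for the edge of $\alpha$, put
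\[b_\alpha = \prod_{\beta \text{ follows } \alpha} y_\beta, \qquad Y_v = \prod_{\alpha \text{ leaves } v} y_\alpha, \qquad \Psi_\bp(\by)_\alpha = \phi_{p_{e(\alpha)}}(b_\alpha).\]
Thus $Y_v = y_\alpha b_\ba$ whenever $\alpha$ leaves $v$. At $q = 1$ we would have $\phi_p(b) = 1-p+pb$, and $\by = \Psi_\bp(\by)$ would be the recursion for the probability that percolation on the covering tree at $\alpha$ leaves the root in a finite component. For other $q$ it is the corresponding recursion when each finite component is given weight $q$; for this model on trees, see [\ref{haggstrom}] and [\ref{park}]. For $q > 0$, define
\[F(\bp,\by) = \prod_{v \in V}(1-cY_v)^{1-d_v}\prod_{e = \{\alpha,\ba\} \in E} Z_{p_e}(b_\alpha,b_\ba).\]
At a fixed point of $\Psi_\bp$, this is known as the Bethe approximation. We show that it is an upper bound. Ruozzi [\ref{ruozzi}] proved an inequality in the opposite direction for ferromagnetic Potts models, where $q > 1$.

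\begin{lemma}\label{cover}
Let $q \in (0,1)$, and let $X$ contain each edge $e$ independently with probability $p_e$. If $\by = \Psi_\bp(\by)$, then $\ev(q^{k_0(X)}) \le F(\bp,\by)$.
\end{lemma}
\begin{proof}
The map $\Psi_\bp(\by)$ is coordinatewise nondecreasing in $\by$ and nonincreasing in $\bp$. We first show that $F$ is a potential function for the recursion, a device familiar from iterative decoding [\ref{yjnp}].

\begin{claim}
For any $\bp$ and $\by$ with $\Psi_\bp(\by) \le \by$ or $\Psi_\bp(\by) \ge \by$, there is a fixed point $\by'$ of $\Psi_\bp$ with $F(\bp,\by') \le F(\bp,\by)$.
\end{claim}
\begin{proof}
Let $\by$ move along a smooth path, and denote derivatives by dots. Differentiate $Y_v = y_\alpha b_\ba$ and sum over the arcs $\alpha$ leaving $v$. As $\sum_\alpha \dot y_\alpha b_\ba = \dot Y_v$, this gives $(d_v-1)\dot Y_v = \sum_\alpha y_\alpha \dot b_\ba$. Together with (\ref{factor}), it follows that the derivative of $\log F$ is
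\begin{equation}\label{gradient}
c\sum_\alpha\left(\frac{y_\alpha}{1-cb_\ba y_\alpha} - \frac{\Psi_\bp(\by)_\alpha}{1-cb_\ba\Psi_\bp(\by)_\alpha}\right)\dot b_\ba,
\end{equation}
where the sum is over all arcs. Each bracket has the sign of $y_\alpha - \Psi_\bp(\by)_\alpha$.

Suppose that $\Psi_\bp(\by) \le \by$, and move in a straight line from $\by$ to $\Psi_\bp(\by)$. Every point $\mathbf{z}$ on the way satisfies $\Psi_\bp(\mathbf{z}) \le \Psi_\bp(\by) \le \mathbf{z}$, and each $b_\ba$ is nonincreasing. So (\ref{gradient}) is nonpositive, and $F(\bp,\Psi_\bp(\by)) \le F(\bp,\by)$. The same applies to each further iterate of $\Psi_\bp$. The iterates decrease to a fixed point, which is as required by continuity. If $\Psi_\bp(\by) \ge \by$, then the iterates increase, both signs in (\ref{gradient}) are reversed, and the conclusion is the same.
\end{proof}

We prove the lemma by induction on the number of edges with $0 < p_e < 1$. If there are none, then $X$ is not random. For an edge $uv \notin X$ we have $y_\alpha = y_\ba = 1$, so its factor in $F$ is $(1-cY_u)(1-cY_v)$. For an edge $uv \in X$ we have $y_\alpha = b_\alpha$ and $y_\ba = b_\ba$, so $Y_u = Y_v = b_\alpha b_\ba$ and its factor is $1-cY_u$. Thus $Y$ takes a constant value $Y_C$ on each component $C$ of $X$, and
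\[F(\bp,\by) = \prod_C (1-cY_C)^{|V(C)|-|E(C)|}.\]
Since $q \le 1-cY_C \le 1$, a tree contributes at least $q$ and a component with a circuit contributes at least $1$. This proves the base case.

Otherwise, choose $e$ with $0 < p_e < 1$, and obtain $\bp^0$ and $\bp^1$ by changing $p_e$ to $0$ and to $1$. Then $\Psi_{\bp^1}(\by) \le \by \le \Psi_{\bp^0}(\by)$. By the claim and the inductive hypothesis,
\[F(\bp^0,\by) \ge \ev(q^{k_0(X)} \mid e \notin X), \qquad F(\bp^1,\by) \ge \ev(q^{k_0(X)} \mid e \in X).\]
Since $F(\bp,\by) = (1-p_e)F(\bp^0,\by) + p_eF(\bp^1,\by)$, the induction is complete.
\end{proof}

For an irregular graph, the fixed points are hard to describe. The next lemma replaces them with parameters that we may choose freely.

\begin{lemma}\label{dual}
Let $q \in [0,1)$ and $p \in (0,1)$, and let $X$ be a $p$-random subset of $E$. For every $s \in (0,\infty)^V$ we have $\log \ev(q^{k_0(X)}) \le \Phi(s)$, where
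\[\Phi(s) = \sum_{uv \in E} L^*(s_u,s_v) - \sum_{v \in V}(d_v-1)\ell^*(s_v).\]
\end{lemma}
\begin{proof}
By continuity we may assume that $q > 0$, so that $\Phi$ is bounded. Denote the given vector by $s^0$. Let $M = 1 + |E|\log\tfrac{1}{1-p}$, and choose $\delta > 0$ smaller than $\ell'(M)$ and than every $s^0_v$. For $\eps \in (0,1)$, let $s$ minimize $\Phi(s) + \eps\sum_v s_v$ over $[\delta,\infty)^V$.

Let $t_v$ be the maximizer defining $\ell^*(s_v)$. For an arc $\alpha$ from $u$ to $v$, let $(h_\ba,h_\alpha)$ be the maximizer defining $L^*(s_u,s_v)$. By (\ref{factor}), the number $h_\alpha$ maximizes $\ell(h+g(h_\ba)) - s_vh$ over $h \ge 0$, so $h_\alpha = \max(t_v - g(h_\ba),0)$. By Lemma~\ref{concave}, the partial derivative in $s_v$ of the function being minimized is
\[D_v = \eps + (d_v-1)t_v - \sum_{\alpha \text{ enters } v} h_\alpha = \eps - t_v + \sum_{\beta \text{ leaves } v}\min\bigl(t_v,g(h_\beta)\bigr).\]
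Minimality gives $D_v \ge 0$. As $g \le \log\tfrac{1}{1-p}$, it follows that $t_v \le M$, and hence $s_v \ge \ell'(t_v) > \delta$. Thus $s$ is an interior point and $D_v = 0$. This forces $g(h_\beta) < t_v$ for each $\beta$ leaving $v$, since otherwise $D_v \ge \eps$. For each $\alpha$ entering $v$, we therefore have
\[t_v = \eps + \sum_{\beta \text{ leaves } v} g(h_\beta), \qquad h_\alpha = \eps + \sum_{\beta \text{ follows } \alpha} g(h_\beta).\]
Moreover, the terms of $\Phi(s) + \eps\sum_v s_v$ with a factor $s_v$ add up to $s_vD_v = 0$, so
\[\sum_{\{\alpha,\ba\} \in E} L(h_\alpha,h_\ba) - \sum_v (d_v-1)\ell(t_v) \le \Phi(s^0) + \eps\sum_v s^0_v.\]
All $t_v$ and $h_\alpha$ lie in $[0,M]$, so they converge as $\eps \to 0$ along some sequence. In the limit, put $y_\alpha = e^{-g(h_\alpha)}$. Then $b_\alpha = e^{-h_\alpha}$ and $Y_v = e^{-t_v}$. Hence $\by$ is a fixed point of $\Psi_\bp$ for $\bp = (p,\dots,p)$, and $\log F(\bp,\by) \le \Phi(s^0)$. Now apply Lemma~\ref{cover}.
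\end{proof}

\begin{theorem}\label{average}
Let $q \in [0,1)$, $p \in (0,1)$ and $d > 2$, and suppose that $y \in (0,1)$ satisfies $y = \phi_p(y^{d-1})$. If $G$ has $n$ vertices and $m \le dn/2$ edges, and $X$ is a $p$-random subset of $E$, then
\[\ev(q^{k_0(X)}) \le \left(\frac{\bigl(1-c(1-p)y^{d-1}\bigr)^{d/2}}{(1-cy^d)^{d/2-1}}\right)^{n}.\]
If some vertex has degree less than $d$, then the right side may be multiplied by $e^{-\gamma}$, where $\gamma > 0$ does not depend on $G$.
\end{theorem}
\begin{proof}
Let $\eta = -\log y$, $h = (d-1)\eta$, $t = d\eta$ and $s = \ell'(t)$. Then $h + g(h) = t$, so both partial derivatives of $L$ at $(h,h)$ equal $s$. By concavity, $t$ and $(h,h)$ are the maximizers defining $\ell^*(s)$ and $L^*(s,s)$. We have
\[\Phi(s,\dots,s) = n\ell^*(s) + m\bigl(L^*(s,s) - 2\ell^*(s)\bigr).\]
The coefficient of $m$ is nonnegative, because $Z_p(a,b) \ge (1-ca)(1-cb)$. Replacing $m$ by $dn/2$ and using $dh = (d-1)t$, we obtain
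\[\Phi(s,\dots,s) \le n\bigl(\tfrac d2L(h,h) - (d-1)\ell(t)\bigr).\]
The first assertion follows from Lemma~\ref{dual} and (\ref{factor}).

If $v$ has degree $j < d$, then raising $s_v$ from $s$ to $s+\delta$ changes $\Phi$ by
\[j\bigl(L^*(s+\delta,s) - L^*(s,s)\bigr) - (j-1)\bigl(\ell^*(s+\delta) - \ell^*(s)\bigr).\]
The derivative of this at $\delta = 0$ is $(j-1)t - jh = (j-d)\eta < 0$. There are finitely many possible $j$, so the second assertion follows.
\end{proof}

When $q = 0$ and $d$ is an integer, the equation $y = \phi_p(y^{d-1})$ becomes (\ref{root}) on dividing by $1-y$. So, in the setting of Theorem~\ref{main},
\begin{equation}\label{upper}
\prob(k_0(X) = 0) \le \rho^n.
\end{equation}

\section{Orientations}

This section shows that (\ref{upper}) does not lose even a constant factor. We replace connectivity by a local condition, namely that every vertex has odd out-degree in some orientation. The weight that results is formally the case $q = 0$ of the two-spin approximation of Bencs, Borb\'enyi and Csikv\'ari [\ref{bbc}]. We compute its mean over random pairings and then condition on having no short circuits, in the manner of Robinson and Wormald [\ref{rw}].

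\begin{theorem}\label{lower}
Let $d$, $p$ and $\rho$ be as in Theorem~\ref{main}, and let $R_n$ be the largest reliability of a simple $d$-regular graph on $n$ vertices. Then $R_n \ge (1-o(1))\rho^n$ as $n \to \infty$ with $dn$ even.
\end{theorem}
\begin{proof}
Let $m = dn/2$. A \emph{configuration} consists of a pairing, an orientation of its $m$ edges, and a set $X$ of edges such that every vertex is the tail of an odd number of edges of $X$. Give it weight
\[\frac{2^{n-m}p^{|X|}(1-p)^{m-|X|}}{(2m-1)!!}.\]
Let $W$ be the total weight, and let $\qrob$ be the probability measure proportional to weight. A configuration can also be described in two steps. First choose a \emph{labelling}: label $m$ half-edges out and the others in, and at each vertex call an odd number of the out half-edges \emph{open}. Then choose one of the $m!$ bijections between out and in half-edges. The set $X$ consists of the edges with an open half-edge. Under $\qrob$, the bijection is uniform given the labelling.

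Let $y$ satisfy (\ref{root}), and put
\[b = y^{d-1}, \qquad D = 1-(1-p)b, \qquad \theta = 1-2p, \qquad x = \frac{1-y}{2p}.\]
Equation (\ref{root}) says that $(1-y)D = p(1-b)$. Hence $2x = (1-b)/D \in (0,1)$ and $2-2x = (1-\theta b)/D$. Since $1-\theta b = D+pb$, we get
\begin{equation}\label{identities}
2x(1-\theta b) = 1-y^d, \qquad 4x(1-x) = (1-y^d)/D.
\end{equation}

Label a single vertex at random, so that each labelling with $j$ out half-edges, an odd number $i$ of them open, has probability $2p^i(1-p)^{j-i}x^j(1-x)^{d-j}/(1-y^d)$. The number $\xi$ of out half-edges then satisfies
\[\prob(\xi = j) = \binom dj \frac{x^j(1-x)^{d-j}(1-\theta^j)}{1-y^d}.\]
These numbers sum to $1$ because $1-x+\theta x = y$. Let $\sigma^2$ be the variance of $\xi$, and let $\lambda = 1-4\sigma^2/d$.

\begin{claim}\label{mean}
$\ev(\xi) = d/2$, $0 < \lambda < 1$, and $W = (1+o(1))(1-\lambda)^{-1/2}\rho^n$.
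\end{claim}
\begin{proof}
By (\ref{identities}) we have $\ev(\xi) = dx(1-\theta b)/(1-y^d) = d/2$ and
\[\frac{d^2}{4} - \sigma^2 = \ev\bigl(\xi(d-\xi)\bigr) = \frac{d(d-1)}{4}\cdot\frac{1-\theta y^{d-2}}{D}.\]
As $x < \tfrac12$, we have $y > 1-p$, so $(1-p)y > \theta$ and the last fraction exceeds $1$. Thus $\sigma^2 < d/4$ and $\lambda > 0$. The variable $\xi$ takes each of the values $1,\dots,d$ with positive probability, so $\lambda < 1$ and the local central limit theorem applies. For independent copies $\xi_v$ of $\xi$, it gives $\prob(\sum_v\xi_v = m) = (1+o(1))(2\pi\sigma^2n)^{-1/2}$. Since $2^{-m}m!/(2m-1)!! = \binom{2m}{m}^{-1}$, summing over labellings yields
\[W = \binom{2m}{m}^{-1}\frac{(1-y^d)^n}{(x(1-x))^m}\,\prob\Bigl(\sum_v\xi_v = m\Bigr).\]
The claim follows from $\binom{2m}{m} = (1+o(1))4^m/\sqrt{\pi m}$ and (\ref{identities}).
\end{proof}

Under $\qrob$, the labelling is distributed as $n$ independent labellings of single vertices, conditioned on the event $\sum_v \xi_v = m$, whose probability has order $n^{-1/2}$. Call a labelling \emph{typical} if $\tfrac1n\sum_v(\xi_v-\tfrac d2)^2$ is within $n^{-1/4}$ of $\sigma^2$ and at least $\delta n$ vertices have exactly three open half-edges. By Hoeffding's inequality, for a suitable $\delta = \delta(d,p) > 0$, the labelling is typical with $\qrob$-probability $1-o(1)$. A typical labelling has $|X| \ge (1+2\delta)n$.

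Let $a_j = 3\sqrt{j}\,e^{-3\delta j/d}$. Fix $r \ge 2$, and let $\cA$ be the event that the labelling is typical, the pairing has girth greater than $r$, and $X$ is connected.

\begin{claim}\label{connected}
$\qrob(\cA) \ge \pi_r'\bigl(1-\sum_{j>r}a_j\bigr) - o(1)$.
\end{claim}
\begin{proof}
Condition on a typical labelling, with $J \le m$ open half-edges. By Lemma~\ref{pairing}, the girth exceeds $r$ with probability $\pi_r'+o(1)$, uniformly in the labelling. Let $N_j$ count the vertex sets $S$ that have exactly $j$ open half-edges and are \emph{isolated}, meaning that no edge of $X$ has exactly one end in $S$. Every vertex is the tail of an edge of $X$, so every component of $X$ contains a circuit. Hence, if the girth exceeds $r$ and $X$ is disconnected, then $N_j \ge 1$ for some $j$ with $r < j \le J/2$.

Given the set $I$ of partners of the open half-edges, the bijection between the open half-edges and $I$ is uniform. So a given set with $j$ open half-edges is isolated with probability at most $\binom Jj^{-1}$. A vertex set is determined by its open half-edges. Therefore $\ev(N_j)$ is at most the probability that a uniform $j$-subset of the open half-edges contains, at each vertex, all of them or none. Let $u = j/J \le \tfrac12$. A $u$-random subset has this property with probability at most
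\[\bigl(u^3+(1-u)^3\bigr)^{\delta n} \le e^{-3u(1-u)\delta n} \le e^{-3\delta j/d}.\]
By Stirling's formula, it has exactly $j$ elements with probability at least $1/(3\sqrt j)$. Thus $\ev(N_j) \le a_j$ for $1 \le j \le J/2$.

Now fix $j$. A set $S$ with $j$ open half-edges has at most $j$ vertices, and whether it is isolated depends only on the at most $dj$ pairs that meet it. Given these pairs, the remaining ones form a graph of girth greater than $r$ with probability $\pi_r'+o(1)$, uniformly, by Lemma~\ref{pairing}. So the probability that $N_j \ge 1$ and the girth exceeds $r$ is at most $a_j(\pi_r'+o(1))$. Since $\sum_j a_j$ converges, the claim follows by dominated convergence.
\end{proof}

\begin{claim}\label{weight}
$W\qrob(\cA) \le (1+o(1))\pi_rR_n$.
\end{claim}
\begin{proof}
Fix a pairing of girth greater than $r$, with graph $G$, and a connected set $X$. If $|X| \not\equiv n \pmod 2$, then no orientation completes a configuration. Otherwise exactly $2^{m-n+1}$ do, because each orientation of the edges outside a fixed spanning tree of $X$ extends in exactly one way. So the contribution of this pairing to $W\qrob(\cA)$ is at most
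\[\frac{2\,\prob\bigl(X \text{ connected},\ |X| \equiv n \ (\mathrm{mod}\ 2),\ |X| \ge (1+2\delta)n\bigr)}{(2m-1)!!},\]
where $X$ is now a $p$-random subset of $E(G)$.

Order the edges of $G$. For a spanning tree $T$, let $E_T$ be the set of edges outside $T$ that come last in their fundamental circuits. The greedy algorithm applied to $X$ returns $T$ exactly when $T \subseteq X \subseteq T \cup E_T$. Given this, $X \setminus T$ is a $p$-random subset of $E_T$. Only trees with $|E_T| \ge 2\delta n$ contribute to the numerator above, and for these each parity of $|X|$ has conditional probability at most $\tfrac12(1+|\theta|^{2\delta n})$. Hence the numerator is at most $(1+|\theta|^{2\delta n})\Rel_p(G)$. Summing over the pairings of girth greater than $r$ proves the claim.
\end{proof}

Together, the three claims give
\[\liminf_{n \to \infty}\frac{R_n}{\rho^n} \ge (1-\lambda)^{-1/2}\exp\Bigl(-\sum_{k=1}^r\frac{\lambda^k}{2k}\Bigr)\Bigl(1-\sum_{j>r}a_j\Bigr).\]
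The right side tends to $1$ as $r \to \infty$.
\end{proof}

\section{Reliability}

Theorem~\ref{main} follows from Theorem~\ref{lower} and the next statement, which also describes the graphs that are nearly optimal. It follows equally if the maximum is taken only over simple graphs.

\begin{theorem}\label{maintech}
Let $d$, $p$ and $\rho$ be as in Theorem~\ref{main}, and let $r \ge 2$ be an integer. There is $\eps > 0$ such that, uniformly over graphs $G$ with $n$ vertices and $m = dn/2$ edges, we have $\Rel_p(G) \le (1+o(1))\rho^n$, and moreover $\Rel_p(G) \le (1-\eps+o(1))\rho^n$ unless $G$ is $d$-regular with girth greater than $r$.
\end{theorem}
\begin{proof}
Let $X$ be a $p$-random subset of $E(G)$, and let $\cA$ be the event that $X$ is connected and $|X| \ge n+dr$.

\begin{claim}
$\Rel_p(G) = \prob(\cA) + o(\rho^n)$.
\end{claim}
\begin{proof}
We first check that $\omega(p) = \rho_d(p)/\bigl(p(1-p)^{d/2-1}\bigr)$ is strictly increasing. Write $S_j = 1+y+\dots+y^{j-1}$. Equation (\ref{root}) gives
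\[1-(1-p)y^{d-1} = pS_{d-1}, \qquad (1-p)(1-y)S_{d-1} = pyS_{d-2}.\]
Using also $S_{d-2}S_d = S_{d-1}^2 - y^{d-2}$, and putting $A = y^{1-d/2}S_{d-1}$, we get
\[\omega(p) = \frac{S_{d-1}^{\,d-1}}{(yS_{d-2}S_d)^{d/2-1}} = \frac{A^{d-1}}{(A^2-1)^{d/2-1}}.\]
The last expression is strictly increasing in $A$ for $A^2 > d-1$. Also $A = \sum_{i=0}^{d-2}\cosh\bigl((i+1-\tfrac d2)\log y\bigr)$ is at least $d-1$ and is strictly decreasing in $y$. By (\ref{root}), $y$ is strictly decreasing in $p$. So $\omega$ is strictly increasing.

Let $N_j$ be the number of connected spanning subgraphs of $G$ with $n+j$ edges. For fixed $j \ge 0$ these subgraphs have $k_0 = 0$, so (\ref{upper}) with $p/2$ in place of $p$ gives $N_j = O(\omega(p/2)^n)$. Adding an edge to a spanning tree shows that $N_{-1} \le nN_0$. Therefore
\[\Rel_p(G) - \prob(\cA) = O\bigl(n\,\omega(p/2)^np^n(1-p)^{m-n}\bigr) = o(\rho^n). \qedhere\]
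\end{proof}

The event $\cA$ implies that $k_0(X) = 0$, so $\prob(\cA) \le \rho^n$ by (\ref{upper}). This proves the first assertion. If $G$ is not $d$-regular, then it has a vertex of degree less than $d$, and Theorem~\ref{average} gives $\prob(\cA) \le e^{-\gamma}\rho^n$.

Finally, suppose that $G$ is $d$-regular and has a circuit $C$ of length at most $r$. Let $E_C$ be the set of edges with an end in $C$, so that $|E_C| \le dr$. If $X \in \cA$, then $X \setminus E_C$ has at least $n$ edges, and so contains a circuit, which avoids $C$. Since $X$ is connected, each acyclic component of $X \setminus E_C$ outside $C$ is joined to $C$ by an edge of $E_C$. Form $X'$ from $X \setminus E_C$ by adding one such edge for each of these components, together with the edges of $C$. Then $X'$ is disconnected, has $k_0(X') = 0$, and agrees with $X$ outside $E_C$. Conditioning on $X \setminus E_C$ therefore shows that
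\[\prob\bigl(k_0(X) = 0 \text{ and } X \text{ is disconnected}\bigr) \ge \min(p,1-p)^{dr}\,\prob(\cA).\]
With (\ref{upper}), this gives $\prob(\cA) \le \rho^n/\bigl(1+\min(p,1-p)^{dr}\bigr)$, which completes the proof.
\end{proof}

\section{Forests and Spanning Trees}

Both parts of Theorem~\ref{counting} are obtained by letting $p$ and $q$ tend to zero together, with the graph fixed.

\begin{proof}[Proof of Theorem~\ref{counting}(\ref{forests})]
Let $p = q/(1+q)$. Each acyclic set of edges contributes exactly $(1-p)^mq^n$ to $\ev(q^{k_0(X)})$. For $y < 1$ and $b = y^{d-1}$, the equation $y = \phi_p(b)$ reads
\[1-cb = q\Bigl(\frac{1-b}{1-y}-1\Bigr).\]
The left side is the larger at $y = 0$, and the smaller as $y \to 1$ because $d > 3$. So there is a solution in $(0,1)$. The right side is at most $q(d-2)$, so $y \to 1$ as $q \to 0$. It follows that $(1-cb)/q \to d-2$ and $(1-y)/q \to \tfrac{d-3}{d-1}$. Hence
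\[\frac{1-c(1-p)b}{q} \to d-1, \qquad \frac{1-cy^d}{q} \to \frac{d^2-2d-1}{d-1}.\]
Now divide the inequality of Theorem~\ref{average} by $q^n$ and let $q \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counting}(\ref{trees})]
Suppose first that $G$ has minimum degree at least $2$, and let $N$ be its number of connected spanning subgraphs with $n$ edges. We show that $N \le (27/8)^{m/2}$.

Put $z_v = 2(d_v-1)/d_v^2 \in (0,\tfrac12]$, and for each edge $uv$ let
\[M_{uv} = \max_{h,h' \ge 0}\bigl(\log(hh'+h+h') - z_uh - z_vh'\bigr).\]
We apply Lemma~\ref{dual} with $q = p^2$ and $s_v = z_v/p$, and let $p \to 0$. Since $1-ce^{-ph} \le p(h+p)$, we have $L^*(s_u,s_v) \le 2\log p + M_{uv} + o(1)$. Also $\ell^*(s_v) \ge \ell(p/z_v) - 1 = \log p - \log z_v - 1 + o(1)$, and $\ev(q^{k_0(X)}) \ge Np^n(1-p)^{m-n}$. The multiples of $\log p$ cancel, leaving
\begin{equation}\label{treebound}
\log N \le \sum_{uv \in E}M_{uv} + \sum_{v \in V}(d_v-1)(1+\log z_v).
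\end{equation}

At the maximizer defining $M_{uv}$, the derivative in $h$ is nonpositive. This says that $h + \tfrac{h'}{1+h'} \ge 1/z_u \ge 2$, so $h > 1$; similarly $h' > 1$. Let $a(h) = \log h + \tfrac{1}{2h}$. The inequality $\log(1+w) \le \log 2 + \tfrac{w-1}{2}$, with $w = \tfrac1h + \tfrac{1}{h'}$, gives
\[\log(hh'+h+h') \le a(h) + a(h') + \log 2 - \tfrac12.\]
The function $a$ is concave on $[1,\infty)$ and $a'(d_v/2) = z_v$, so on this interval $a(h) - z_vh$ is largest at $h = d_v/2$. Substituting in (\ref{treebound}) and simplifying, we get $\log N \le \sum_v d_vf(1/d_v)$, where
\[f(x) = -x\log x + (1-x)\log(1-x) + (1-\log 2)x + \tfrac12\log 2 - \tfrac14.\]
Now $f$ is concave on $(0,\tfrac12]$, and $f(\tfrac14) = \tfrac14\log\tfrac{27}{8} > 0.304$, while $f(\tfrac15) < 0.302$ and $f(\tfrac13) < 0.295$. Thus $f(1/j) \le f(\tfrac14)$ for every integer $j \ge 2$, and $N \le (27/8)^{m/2}$.

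Now let $G$ be any graph with $m$ edges and $\tau \ge 2$ spanning trees. Deleting a vertex of degree $1$ does not change $\tau$, so we may assume that the minimum degree is at least $2$. Glue $j$ copies of $G$ at a vertex, and join a new vertex to that vertex by two parallel edges. The resulting graph has $jm+2$ edges and $N \ge \tau^j$. Hence $\tau^j \le (27/8)^{jm/2+1}$. Taking $j$th roots and letting $j \to \infty$ finishes the proof.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{ahl}
N. Alon, S. Hoory and N. Linial,
The Moore bound for irregular graphs,
Graphs Combin. 18 (2002), 53--57.

\item\label{bbc}
F. Bencs, M. Borb\'enyi and P. Csikv\'ari,
Random cluster model on regular graphs,
arXiv:2205.06565.

\item\label{bc22}
F. Bencs and P. Csikv\'ari,
Evaluations of Tutte polynomials of regular graphs,
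arXiv:2105.06798.

\item\label{bc23}
F. Bencs and P. Csikv\'ari,
Upper bound for the number of spanning forests of regular graphs,
European J. Combin. 110 (2023), 103677.

\item\label{boesch}
F. T. Boesch,
On unreliability polynomials and graph connectivity in reliable network synthesis,
J. Graph Theory 10 (1986), 339--352.

\item\label{bollobas}
B. Bollob\'as,
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs,
European J. Combin. 1 (1980), 311--316.

\item\label{bcl}
M. Borb\'enyi, P. Csikv\'ari and H. Luo,
On the number of forests and connected spanning subgraphs,
arXiv:2005.12752.

\item\label{bccgm}
J. I. Brown, C. J. Colbourn, D. Cox, C. Graves and L. Mol,
Network reliability: heading out on the highway,
Networks 77 (2021), 146--160.

\item\label{haggstrom}
O. H\"aggstr\"om,
The random-cluster model on a homogeneous tree,
Probab. Theory Related Fields 104 (1996), 231--253.

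\item\label{kelmans}
A. K. Kelmans,
On graphs with randomly deleted edges,
Acta Math. Acad. Sci. Hungar. 37 (1981), 77--88.

\item\label{kenyon}
R. Kenyon,
Tiling a rectangle with the fewest squares,
J. Combin. Theory Ser. A 76 (1996), 272--291.

\item\label{mckay}
B. D. McKay,
Spanning trees in regular graphs,
European J. Combin. 4 (1983), 149--160.

\item\label{mcpp}
W. Myrvold, K. H. Cheung, L. B. Page and J. E. Perry,
Uniformly-most reliable networks do not always exist,
Networks 21 (1991), 417--419.

\item\label{nelson}
P. Nelson,
On the probability that a random subgraph contains a circuit,
arXiv preprint, February 2015.

\item\label{park}
H. Park,
The $q<1$ random-cluster model on wired trees: uniqueness and negative dependence,
arXiv:2608.08565.

\item\label{rw}
R. W. Robinson and N. C. Wormald,
Almost all cubic graphs are Hamiltonian,
Random Structures Algorithms 3 (1992), 117--125.

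\item\label{romero}
P. Romero,
Uniformly optimally reliable graphs: a survey,
Networks 80 (2022), 466--481.

\item\label{ruozzi}
N. Ruozzi,
Beyond log-supermodularity: lower bounds and the Bethe partition function,
in \emph{Proceedings of the 29th Conference on Uncertainty in Artificial Intelligence}, 2013.

\item\label{stoimenow}
A. Stoimenow,
Maximal determinant knots,
Tokyo J. Math. 30 (2007), 73--97.

\item\label{wld}
T. Wu, S. Lu and X. Dong,
A sharp upper bound on the number of spanning forests of regular graphs,
arXiv:2610.05722.

\item\label{yjnp}
A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister,
A simple proof of Maxwell saturation for coupled scalar recursions,
arXiv:1309.7910.
\end{list}

\end{document}
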